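\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ejp}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tdim}{tdim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Kinematic expansive time changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-singular flow on a finite-dimensional compact metric space, with isolated periodic orbits, has a kinematic expansive time change if and only if it is asymptotically entropy expansive. More generally, we decide when such a time change exists for every non-singular finite-dimensional flow containing no annulus of periodic orbits. In particular, a generic non-singular $C^\infty$ vector field on any closed manifold becomes kinematic expansive when it is multiplied by a suitable continuous function. Without periodic orbits, a positive kinematic expansive time change exists exactly when the topological entropy is zero.
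\end{abstract}
\maketitle

\section{Introduction}

Consider a linear flow with irrational slope on the torus. Two nearby points travel side by side forever. Suppose now that we keep the trajectories but are free to choose the speed, as a continuous function of the position. The two points will move with almost the same speed, but the small differences may add up until one of them is visibly ahead. If this happens for every pair of points not lying in a short orbit segment, the new flow is \emph{kinematic expansive}. In other words, an observer with a fixed, finite precision can identify a trajectory by watching its timetable. The subject of this paper is to find the flows for which such a choice of speed exists.

For the expansiveness of Bowen and Walters \cite{BW} there is nothing to ask, since it is invariant under time changes. That notion is very restrictive: on a three-manifold it forces exponential growth of the fundamental group \cite{Pa}. Separation by timing was found by Gura \cite{Gura} in horocycle flows, and it was studied systematically by Artigue \cite{A}, who called the problem above \emph{conditional expansiveness}. He considered suspensions of identity maps, of arc homeomorphisms and of non-minimal circle homeomorphisms, as well as some flows on the disc. He also proved that no suspension of an irrational rotation with $C^1$ return time is kinematic expansive, and asked about the continuous case. Matsumoto \cite{Ma} gave examples for certain quadratic irrationals, with a method that does not apply to Liouville numbers. To our knowledge no general criterion was available.

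There is an obstruction coming from entropy. A kinematic expansive flow is entropy expansive in the sense of Bowen \cite{Bo}; see \cite{HaW} for a recent use of this fact. Consequently, if there are no singularities, its time changes are asymptotically entropy expansive in the sense of Misiurewicz \cite{Mi}. This seems to be a very weak conclusion. It holds for every flow with zero entropy and, by a theorem of Buzzi \cite{Buz}, for every $C^\infty$ flow on a closed manifold.

We will show that, apart from a local condition at periodic orbits, it is the only obstruction. In its simplest form the result is the following: \emph{a non-singular flow on a finite-dimensional compact metric space, whose periodic orbits are isolated invariant sets, has a kinematic expansive time change if and only if it is asymptotically entropy expansive}. Thus every non-singular $C^\infty$ flow with hyperbolic periodic orbits has a kinematic expansive time change, even if it has homoclinic tangencies or infinitely many sinks. Our time changes are continuous. By Artigue's result on rotations they cannot be $C^1$ in general.

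The idea is to make each orbit transmit its own name by means of small accelerations and decelerations. A change of speed of size $\eta$ produces a visible delay in a time of order $1/\eta$, so it carries information at a rate of order $\eta$. If the orbit is already known with precision $\rho$, the rate needed to know it with any finer precision is the entropy left below the scale $\rho$. Asymptotic entropy expansiveness says that this rate tends to zero with $\rho$. Then all scales can be transmitted by a convergent series of perturbations.

Splitting the information into layers of small entropy is an idea from the theory of symbolic extensions \cite{Do,BFF}, and coding with markers is in the spirit of \cite{Kr}. As in the method of Anosov and Katok \cite{AK}, the final flow is a limit of mutually conjugate flows. The names are written in the long flow boxes of \cite{BLR,KR}.

The contents of the sections are as follows.

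Section \ref{secDef}. We give the definitions and state the characterization, Theorem \ref{main}. It covers all non-singular finite-dimensional flows without periodic bands.

Section \ref{secMatch}. We estimate the number of orbit segments that follow a given one after a reparametrization.

Section \ref{secPer}. We prove that the condition on periodic orbits is necessary and derive its consequences.

Section \ref{secBox}. We construct long flow boxes, grouped into a number of disjoint families that depends only on the dimension.

Section \ref{secSignal}. We construct the signals that lead from one scale to any finer scale. This is the main step.

Section \ref{secProof}. We add up the signals and prove Theorem \ref{main}.

Section \ref{secApp}. We consider smooth flows, separating flows and positive expansiveness. In the absence of compact orbits, positive kinematic expansive time changes exist exactly in zero entropy. We deduce that every irrational rotation has a kinematic expansive suspension. We also show that a closed connected manifold of dimension at least three carries a kinematic bi-expansive flow if and only if its Euler characteristic vanishes.

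\section{Expansiveness up to a time change}
\label{secDef}

Throughout, $(X,\dist)$ is a compact metric space and $\phi$ is a continuous flow on $X$ without singularities.

\subsection{Time changes}

\begin{df}[\cite{A}]
The flow $\phi$ is \emph{kinematic expansive} if each $\epsilon>0$ admits a $\delta>0$ for which the inequality $\dist(\phi_tx,\phi_ty)<\delta$, for all $t\in\R$, forces $y\in\phi_{(-\epsilon,\epsilon)}(x)$. It is \emph{positive kinematic expansive} if the times $t\geq0$ suffice. It is \emph{kinematic bi-expansive} if both $\phi$ and its inverse flow are positive kinematic expansive.
\end{df}

A \emph{time change} of $\phi$ is a continuous flow $\psi$ with the same oriented orbits. Since there are no singularities, $\psi_tx=\phi_{\sigma(t,x)}x$, where $\sigma$ is continuous and each $\sigma(\cdot,x)$ is an increasing homeomorphism of $\R$ fixing $0$ (see \cite{Oh}).

For a continuous function $\alpha\colon X\to(0,\infty)$ we denote by $\phi^\alpha$ the time change that runs through the segment $\phi_{[0,t]}(x)$ in time $\int_0^t\alpha(\phi_sx)\,ds$. Note that $(\phi^\alpha)^{\alpha'}=\phi^{\alpha\alpha'}$. If $\phi$ is generated by a vector field $V$ then $\phi^\alpha$ is generated by $V/\alpha$.

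\subsection{Entropy expansiveness}

Put
\[
\Gamma_r(x)=\{y:\dist(\phi_tx,\phi_ty)\leq r\hbox{ for all }t\in\R\},\qquad
h^*(r)=\sup_{x\in X}h_{\rm top}(\phi_1,\Gamma_r(x)).
\]

\begin{df}[\cite{Bo,Mi}]
The flow is \emph{entropy expansive} if $h^*(r)=0$ for some $r>0$. It is \emph{asymptotically entropy expansive} if $h^*(r)\to0$ as $r\to0$.
\end{df}

These properties are equivalent to the corresponding ones for the map $\phi_1$. A kinematic expansive flow is entropy expansive, because $\Gamma_r(x)\subset\phi_{[-1,1]}(x)$ for small $r$.

\subsection{Tame periodic orbits}

The least period of a periodic point $x$ is denoted by $\ell(x)$. Periods are bounded away from zero, and the set $\Per(P)$ of periodic points with $\ell\leq P$ is compact.

\begin{df}
A compact invariant set $\Lambda$ is a \emph{stack} with \emph{base} $Z$ if there is a homeomorphism $Z\times S^1\to\Lambda$ taking each oriented circle $\{z\}\times S^1$ onto an oriented orbit. A \emph{periodic band} is a stack with base $[0,1]$. A periodic orbit is \emph{tame} if it has a compact neighborhood whose maximal invariant set is a stack with totally disconnected base. It is \emph{isolated} if this base can be taken to be a point.
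\end{df}

These notions are invariant under time changes, and $\ell$ is continuous on every stack. Hyperbolic periodic orbits are isolated. If all periodic orbits are tame then there are no periodic bands.

\subsection{The characterization}

\begin{thm}
\label{main}
Let $\phi$ be a flow without singularities and without periodic bands on a finite-dimensional compact metric space $X$. The following are equivalent:
\begin{enumerate}
\item $\phi$ has a kinematic expansive time change,
\item $\phi$ is asymptotically entropy expansive and its periodic orbits are tame,
\item $\phi^\alpha$ is kinematic expansive for a uniformly dense set of continuous functions $\alpha\colon X\to(0,\infty)$.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{secProof}.

\section{Matchings and entropy}
\label{secMatch}

Multiplying time by a constant affects none of the properties above. So we assume from now on that $\Per(10)=\emptyset$. By compactness, for each $r>0$ there is $\delta>0$ such that
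\begin{equation}
\label{gap}
\dist(z,\phi_sz)\leq\delta\quad\Longrightarrow\quad |s|<r\ \hbox{ or }\ |s|>10.
\end{equation}
Fix $\delta_0\in(0,1]$ such that (\ref{gap}) holds with $\delta=2\delta_0$ and $r=1$.

\subsection{Matchings}

It is convenient to allow discontinuous reparametrizations.

\begin{df}
An \emph{$r$-matching} of $x$ to $y$ on an interval $I$ is a function $k\colon I\to\R$ such that
\[
\dist(\phi_tx,\phi_{k(t)}y)\leq r\quad\hbox{and}\quad |k(t')-k(t)-(t'-t)|\leq r
\]
for all $t,t'\in I$ with $|t'-t|\leq1$.
\end{df}

\begin{lem}
\label{slow}
For each $r>0$ there is $\epsilon>0$ with the following property. If $k\colon I\to\R$ differs by at most $1$ from a continuous function and $\dist(\phi_tx,\phi_{k(t)}y)\leq\epsilon$ on $I$, then $k$ is an $r$-matching.
\end{lem}

\begin{proof}
We may assume that $\epsilon\leq r\leq1$. Fix $t\in I$ and put $e(t')=k(t')-k(t)-(t'-t)$ for $t'\in I$ with $|t'-t|\leq1$. If $\epsilon$ is small, the points $z=\phi_{k(t)+t'-t}y$ and $\phi_{e(t')}z=\phi_{k(t')}y$ are both uniformly close to $\phi_{t'}x$. By (\ref{gap}), either $|e(t')|<r$ or $|e(t')|>10$. The second case does not occur, since $e(t)=0$ and $e$ is within $1$ of a continuous function.
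\end{proof}

\begin{lem}
\label{dich}
If $k,k'$ are $\delta_0$-matchings of $x$ to $y$ on $\R$, then $|k-k'|<1$ everywhere or $|k-k'|>10$ everywhere.
\end{lem}

\begin{proof}
One of the two inequalities holds at each time by the choice of $\delta_0$. On an interval of length $1$ the function $k-k'$ varies by at most $2$.
\end{proof}

\subsection{Counting orbits in a tube}

Let $\dist_L(x,y)=\max_{|t|\leq L}\dist(\phi_tx,\phi_ty)$. For $Y\subset X$, let $N_L(Y,\epsilon)$ be the least number of sets of $\dist_L$-diameter at most $\epsilon$ that cover $Y$. We will use \cite[Proposition 2.2]{Bo} in the following form.
\begin{itemize}
\item[(B)] If $\phi$ is asymptotically entropy expansive, then for each $c>0$ there is $r>0$ such that, for each $\epsilon>0$ and all large $L$, every set $Y$ of $\dist_L$-diameter at most $r$ satisfies $N_L(Y,\epsilon)\leq e^{cL}$.
\end{itemize}
The \emph{tube} $T_L(y,r)$ is the set of points $x$ having an $r$-matching $k$ to $y$ on $[-L,L]$ with $|k(0)|\leq L$.

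\begin{lem}
\label{tube}
For all $c,\epsilon>0$ there is $r>0$ such that
\[
\sup_{y\in X}N_L(T_L(y,r),\epsilon)\leq e^{cL}\quad\hbox{for all large }L.
\]
If $\phi$ is asymptotically entropy expansive then $r$ can be chosen independent of $\epsilon$.
\end{lem}

\begin{proof}
Take $\tau>0$ such that $\dist(z,\phi_sz)\leq\epsilon/2$ for all $z$ and $|s|\leq3\tau$. Take an integer $J>2c^{-1}\log3$ and put $r=\min\{\epsilon/4,\tau/J\}$. For an $r$-matching $k$, the function $k(t)-t$ varies by at most $\tau$ on intervals of length $J$. So consecutive terms of the sequence
\[
\big\lfloor(k(iJ)-iJ)/\tau\big\rfloor,\qquad i\in\Z,\ |iJ|\leq L,
\]
differ by at most $1$. The number of such sequences is at most $(2L/\tau+2)3^{2L/J}$, which is less than $e^{cL}$ for large $L$. Two matchings with the same sequence differ by at most $3\tau$. The corresponding points of the tube are then at $\dist_L$-distance at most $2r+\epsilon/2\leq\epsilon$.

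For the last assertion let $r_0$ be given by (B) for $c/2$. Apply the first assertion to $c/2$ and $r_0$, and then apply (B) to each set of the resulting cover.
\end{proof}

The next fact is known from the theory of symbolic extensions of flows \cite{Bu,BS}. It also follows directly from the lemma.

\begin{prop}
\label{invariance}
Asymptotic entropy expansiveness is invariant under time changes.
\end{prop}

\begin{proof}
Let $\psi$ be an asymptotically entropy expansive time change of $\phi$, normalized as above. Take $\kappa$ such that $\phi$-times of length at most $L$ correspond to $\psi$-times of length at most $\kappa L$, for all $L\geq1$. Fix $c>0$, and let $r$ be given by the second part of Lemma \ref{tube} for $\psi$. By Lemma \ref{slow} for $\psi$, there is $r'>0$ such that $\Gamma^\phi_{r'}(y)\subset T^\psi_{\kappa L}(y,r)$ for all $y$ and $L$. So, for each $\epsilon'>0$ and large $L$, the set $\Gamma^\phi_{r'}(y)$ is covered by $e^{c\kappa L}$ sets of $\dist^\psi_{\kappa L}$-diameter at most $\epsilon'$.

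Given $\epsilon>0$, let $r''$ be given by the first part of Lemma \ref{tube} for $\phi$. If $\epsilon'$ is small, Lemma \ref{slow} for $\phi$ shows that each of these sets lies in a tube $T^\phi_L(y',r'')$. Hence $N^\phi_L(\Gamma^\phi_{r'}(y),\epsilon)\leq e^{c(\kappa+1)L}$ for large $L$. This gives $h^*(r')\leq c(\kappa+1)$ for $\phi$, and $c$ is arbitrary.
\end{proof}

\section{Periodic orbits}
\label{secPer}

\subsection{Tameness is necessary}

As in \cite[Proposition 6.3]{A}, we compare a point with its own return.

\begin{prop}
\label{necessary}
If $\phi$ is kinematic expansive and has no periodic bands, then its periodic orbits are tame.
\end{prop}

\begin{proof}
Let $\gamma$ be the orbit of a point $p$ of period $P$, and let $\delta$ be an expansive constant for $\epsilon=P/4$. Take a compact neighborhood $U$ of $\gamma$, disjoint from $\Per(3P/4)$, on which $\dist(x,\phi_Px)<\delta$. Let $\Lambda$ be its maximal invariant set.

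For $x\in\Lambda$, expansiveness gives $\phi_Px=\phi_sx$ with $|s|<P/4$. Thus $x$ is periodic and $3P/4<\ell(x)<5P/4$. The function $\ell$ is continuous on $\Lambda$, because a limit of periods is a period and $2\ell>5P/4$. If $U$ is small, every orbit of $\Lambda$ passes near $p$. Two such orbits with equal periods then contain points that are $\delta$-close during one period, and hence forever. So different orbits of $\Lambda$ have different periods.

Take a continuous function $F\colon X\to\mathbb C$ with $F(\phi_tp)=e^{2\pi it/P}$ and define
\[
G(x)=\int_0^1F(\phi_{s\ell(x)}x)e^{-2\pi is}\,ds,\qquad x\in\Lambda.
\]
Then $G$ is continuous, $G(\phi_tx)=e^{2\pi it/\ell(x)}G(x)$, and $|G|=1$ on $\gamma$. Shrinking $U$, we may assume that $G$ does not vanish. Now $(\ell,G/|G|)$ is a homeomorphism showing that $\Lambda$ is a stack with base $\ell(\Lambda)\subset\R$. This base contains no interval, so it is totally disconnected.
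\end{proof}

\subsection{Flows with tame periodic orbits}

\begin{lem}
\label{stack}
If all periodic orbits are tame, then each $\Per(P)$ is a stack with totally disconnected base.
\end{lem}

\begin{proof}
Let $\gamma\subset\Per(P)$ be an orbit and let $\Lambda$ be the stack given by its tameness. A point of $\Per(P)$ close to $\gamma$ has its whole orbit close to $\gamma$. So the stack $\Lambda\cap\Per(P)$ is a neighborhood of $\gamma$ in $\Per(P)$. Restricting to a small clopen subset of its base, we obtain a stack that contains $\gamma$ and is clopen in $\Per(P)$. Finitely many of these cover $\Per(P)$, and taking differences makes them disjoint.
\end{proof}

\begin{lem}
\label{generic}
If all periodic orbits are tame then, for a dense set of functions $\alpha$, different periodic orbits of $\phi^\alpha$ have incommensurable periods.
\end{lem}

\begin{proof}
Fix positive integers $P,n$ and a rational $q>0$. Identify the base of $\Per(P)$ with a compact set $Z\subset\Per(P)$ meeting each of its orbits once. Let $\ell_\alpha$ be the period function of $\phi^\alpha$ on $Z$. Consider the condition
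\[
\ell_\alpha(z)\neq q\,\ell_\alpha(z')\quad\hbox{for all }z,z'\in Z\hbox{ with }\dist(z,z')\geq1/n.
\]
It is open in $\alpha$. To see that it is dense, approximate $\ell_\alpha$ by a function $\ell'$ taking rationally independent constant values on the pieces of a clopen partition of $Z$ of mesh less than $1/n$. View $\ell'/\ell_\alpha$ as an invariant function on $\Per(P)$, and extend it to a continuous function $\alpha'$ on $X$ close to $1$. Then $\ell_{\alpha\alpha'}=\ell'$. We conclude by Baire's theorem.
\end{proof}

\begin{lem}
\label{shift}
If all periodic orbits are tame, then for each $K>0$ there is $\rho>0$ with the following property. If $k$ is a $\rho$-matching of a point $x$ to itself on $\R$ and $|k(t)-t|\leq K$ for all $t$, then $\phi_{k(0)}x\in\phi_{[-1,1]}(x)$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $x_n,k_n$ with $\delta_0\geq\rho_n\to0$. The identity is also a matching and $|k_n(0)|>1$. So Lemma \ref{dich} gives $10<|k_n(t)-t|\leq K$ for all $t$. Passing to a subsequence, assume that $x_n\to p$, $k_n(0)\to s$, and that the orbit closures of the points $x_n$ converge in the Hausdorff metric. Their limit is connected, invariant and contained in $\Per(K)$. By Lemma \ref{stack} it is the orbit of $p$.

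For large $n$ the point $x_n$ therefore belongs to the stack around this orbit, and $\ell(x_n)\to\ell(p)$. Since $\phi_sp=p$, we have $s=a\ell(p)$ with $a\in\Z$. Then $k_n(0)-a\ell(x_n)\to0$, which contradicts the choice of $x_n$ and $k_n$.
\end{proof}

The last lemma does not need tameness.

\begin{lem}
\label{commens}
Suppose that $x,y$ are periodic and that $k$ is a $\delta_0$-matching of $x$ to $y$ on $\R$ with $k(t)-t$ bounded. Then $\ell(x)/\ell(y)$ is rational.
\end{lem}

\begin{proof}
Put $P=\ell(x)$ and $Q=\ell(y)$. By Lemma \ref{dich}, differing by less than $1$ is an equivalence relation on the $\delta_0$-matchings of $x$ to $y$, and it can be checked at $t=0$. The formula $k_{a,b}(t)=k(t+aP)-bQ$ defines an action of $\Z^2$ on these matchings that preserves the relation.

For each $a$ choose $b$ with $|aP-bQ|\leq Q$. The values $k_{a,b}(0)$ are bounded, so two of these matchings are equivalent. Hence $k$ is equivalent to some $k_{a,b}$ with $a\neq0$, and therefore to $k_{na,nb}$ for every $n$. Thus $k(naP)-nbQ$ is bounded, which implies $aP=bQ$.
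\end{proof}

\section{Long flow boxes}
\label{secBox}

This is the only place where the dimension is used. The argument is that of Kasprowski and R\"uping \cite[Section 5]{KR}, based on an idea of Bartels and Sauer. We include it because we need the result in a slightly different form. The facts from dimension theory are in \cite{HW}.

A set $S$ is an \emph{$L$-section} if $(t,z)\mapsto\phi_tz$ is a homeomorphism from $(-L,L)\times S$ onto an open subset of $X$. In this case $S$ is locally compact, its relatively open subsets are $L$-sections, and $\phi_J(S)$ is open for every open interval $J$. Every point outside $\Per(2L)$ lies in an $L$-section, obtained by shrinking a local cross section \cite{Wh}.

\begin{prop}
\label{boxes}
Let $\dim X\leq d$, let $L,\theta>0$, and let $C$ be a compact set disjoint from $\Per(5L)$. Then there are $L$-sections $S_1,\dots,S_{d+1}$ such that
\[
C\subset\bigcup_{i=1}^{d+1}\phi_{(-4L,4L)}(S_i),
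\]
and each $S_i$ is a finite disjoint union of relatively open pieces of diameter at most $\theta$.
\end{prop}

\begin{proof}
For $Y\subset X$, let $\tdim Y$ be the supremum of $\dim(S\cap\phi_\R(Y))$ over all $L$-sections $S$. Suppose that $Y$ is a finite union of $\sigma$-compact sets of dimension at most $n$, each contained in an $L$-section. Then $\tdim Y\leq n$ by the countable sum theorem. Indeed, $S\cap\phi_\R(Y)$ is a countable union of compact sets $S'\cap\phi_J(Y')$, where $S'\subset S$ is compact, $Y'$ is a compact subset of one of the given sets, and $J$ is a compact interval of length less than $L$. Each of them embeds in $Y'$ by projection along the flow.

We have $\tdim C\leq d$, and $\tdim C=-1$ only if $C$ is empty. So it suffices to prove the following and apply it $d+1$ times: if $\tdim C\leq n$ with $n\geq0$, there is an $L$-section $S$, with pieces as in the statement, such that
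\[
\tdim\big(C\setminus\phi_{(-4L,4L)}(S)\big)\leq n-1.
\]

For $x\in C$ the points $\phi_{\pm3L}x$ are not in $\phi_{[-2L,2L]}(x)$. Decreasing $\theta$, we may assume that
\begin{equation}
\label{far}
\dist\big(\phi_{[-2L,2L]}(W),\phi_{\pm3L}(W)\big)>\theta
\end{equation}
for every set $W$ of diameter at most $\theta$ that meets $C$. Each $x\in C$ lies in an $L$-section. Inside it take a relatively open, relatively compact neighborhood $W$ of $x$, of diameter at most $\theta$, whose boundary $\partial W=\overline W\setminus W$ satisfies $\dim(\partial W\cap\phi_\R(C))\leq n-1$. Choose finitely many of these sets $W_i$ so that the boxes $\phi_{(-L,L)}(W_i)$ cover $C$.

Write $j\prec i$ if $j<i$ and $\overline{W_i}$ meets $\phi_{[-2L,2L]}(\overline{W_j})$. Define inductively
\[
W_i'=W_i\setminus\bigcup_{j\prec i}\phi_{[-3L,3L]}\big(\overline{W_j'}\big).
\]
The boxes $\phi_{(-L,L)}(W_i')$ are open and pairwise disjoint. So $S=\bigcup W_i'$ is an $L$-section with pieces $W_i'$.

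Let $B=\phi_\R(\bigcup\partial W_i)$. We claim that a point $z\in\overline{W_i}\setminus(W_i'\cup B)$ lies in $\phi_{(-3L,3L)}(S)$ and not in $\overline{W_i'}$. We argue by induction on $i$. Since $z\in W_i\setminus W_i'$, we have $z=\phi_tz'$ with $z'\in\overline{W_j'}$, $j\prec i$ and $|t|\leq3L$. By (\ref{far}), $|t|<3L$. As $z'\notin B$, the induction hypothesis gives $z'\in W_j'$. So $z$ lies in the open set $\phi_{(-3L,3L)}(W_j')$, which misses $W_i'$. This proves the claim.

It follows that $C\setminus\phi_{(-4L,4L)}(S)$ is contained in $C\cap B$, and hence in $\phi_\R(Y)$ for $Y=\bigcup_i(\partial W_i\cap\phi_\R(C))$. By the first paragraph, $\tdim Y\leq n-1$.
\end{proof}

\section{Signals}
\label{secSignal}

In this section and in Theorem \ref{construction} we assume:
\begin{itemize}
\item[(H)] $\dim X\leq d$, the flow is asymptotically entropy expansive, and its periodic orbits are tame and have pairwise incommensurable periods.
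\end{itemize}
Put $m=d+2$ and
\[
\Delta(x,y)=\min_{|s|\leq2}\dist(x,\phi_sy).
\]

\begin{df}
A \emph{$K$-signal} is a continuous function $f\colon X\to[0,1]$ having a continuous derivative $\dot f$ along the flow, with $|\dot f|\leq2/K$. For a $K$-signal we write $\partial f=f-f\circ\phi_{-K}$.
\end{df}

The important point in the next statement is that the constants $K_i$ and the scale $\rho$ are fixed before the precision $\epsilon$.

\begin{prop}
\label{coding}
Let $K_1,\dots,K_m\geq1$ and $K=\max K_i$. There is $\rho>0$ such that for every $\epsilon>0$ there are $R>0$ and $K_i$-signals $f_i$, $1\leq i\leq m$, with the following property for $I=[-R,R]$. Suppose that
\begin{itemize}
\item[(a)] there is a $\rho$-matching $k$ of $x$ to $y$ on $I$ with $|k(0)|\leq1$ and $|k(t)-t|\leq K$ on $I$, and
\item[(b)] $|\partial f_i(\phi_tx)-\partial f_i(\phi_ty)|\leq1/4$ for all $i$ and $t$ with $[t-K_i,t]\subset I$.
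\end{itemize}
Then $\Delta(x,y)<\epsilon$.

If $\phi$ has zero entropy and no periodic orbits, the choices can be made so that the property holds both for $I=[0,R]$ and for $I=[-R,0]$.
\end{prop}

\begin{proof}
Take $\rho\leq\delta_0$ so small that Lemma \ref{shift} applies with the constant $5K$, and the second part of Lemma \ref{tube} applies with $r=3\rho$ and $c=1/(100K)$. Fix $\epsilon>0$.

We will use the following compactness remark. If $(x_n,y_n)\to(x,y)$ and $(x_n,y_n)$ satisfies (a) on $[-n,n]$, then $(x,y)$ satisfies (a) on $\R$. To see this, take a pointwise cluster point of the matchings, which exists by Tychonoff's theorem.

Fix a continuous function $\beta_0\colon\R\to[0,1]$ supported in $[1/4,7/4]$ and equal to $1$ on $[3/4,5/4]$. Put
\[
\beta(t)=2\int_{-1/4}^{1/4}\beta_0(t+s)\,ds,\qquad b(t)=\beta(t)-\beta(t-1).
\]
The pulse $\beta$ is supported in $[0,2]$, with $0\leq\beta\leq1$ and $|\beta'|\leq2$. The function $b$ is supported in $[0,3]$, and $|b|\leq1=b(1)$.

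\medskip
\emph{Step 1: short shifts.} We first note that
\begin{equation}
\label{star}
\hbox{if (a) holds on $\R$ and $x=\phi_sy$ with $|s|\leq4K$, then }\Delta(x,y)=0.
\end{equation}
Indeed, $k-s$ is a $\rho$-matching of $x$ to itself within $5K$ of the identity. Lemma \ref{shift} gives $\phi_{k(0)}y\in\phi_{[-1,1]}(x)$, and $|k(0)|\leq1$.

By compactness there are $\theta\in(0,\rho/2]$ and $R_0$ such that, for pairs satisfying (a) on $[-R_0,R_0]$,
\begin{equation}
\label{near}
\dist(x,\phi_sy)\leq4\theta\hbox{ for some }|s|\leq4K\quad\Longrightarrow\quad\Delta(x,y)<\epsilon.
\end{equation}

\medskip
\emph{Step 2: names.} Let $L>6K$ be large, $A=5L+3K$ and $q=\lfloor L/(8K)\rfloor$. Note that $(4q+3)K<L$. Let $E$ be a maximal set of points at mutual $\dist_A$-distances greater than $\theta$. For different points $u,u'\in E$, draw an arrow from $u'$ to $u$ if $u\in T_{5L}(u',3\rho)$. By Lemma \ref{tube}, the number of arrows leaving $u'$ is at most
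\[
N_A(T_{5L}(u',3\rho),\theta)\leq N_{3K}(X,\theta)^2e^{5cL}=:D.
\]
Every subgraph has a vertex with at most $2D$ neighbors. So $E$ can be colored with at most $2D+1$ colors in such a way that the ends of each arrow have different colors.

Since $5c=1/(20K)<(\log2)/(8K)$, we can fix $L$ with $2D+1\leq2^q$. We may then use as colors the words
\[
w(u)=(w_0(u),\dots,w_q(u)),\qquad w_0=1,\quad w_1,\dots,w_q\in\{0,1/2\}.
\]

\medskip
\emph{Step 3: the signal for the periodic orbits.} By Lemma \ref{stack}, the periodic points with $8K\leq\ell\leq5L$ form a stack $\Lambda$. Let $Z\subset\Lambda$ be a compact set meeting each of its orbits once. Put $F(\phi_tz)=\beta_0(t/K_m)$ for $z\in Z$ and $0\leq t\leq\ell(z)$. Extend $F$ to a continuous function $X\to[0,1]$ and define
\[
f_m(x)=\frac2{K_m}\int_{-K_m/4}^{K_m/4}F(\phi_sx)\,ds.
\]
This is a $K_m$-signal, and $\partial f_m(\phi_tz)=b(t/K_m)$ for $z\in Z$ and $0\leq t\leq\ell(z)$.

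Suppose that $x,y\in\Per(5L)$ satisfy (a), and (b) for $i=m$, on $\R$. By Lemma \ref{commens} and (H) they are in the same orbit. If its period is less than $8K$, then $x=\phi_sy$ with $|s|\leq4K$. Otherwise, let $z\in Z$ be in this orbit and take $t$ with $\phi_tx=\phi_{K_m}z$. By (b) we have $\partial f_m(\phi_ty)\neq0$. Thus $\phi_ty\in\phi_{[0,3K_m]}(z)$, and $x=\phi_sy$ with $|s|\leq2K$. In both cases $\Delta(x,y)=0$ by (\ref{star}).

By compactness there are an open neighborhood $V$ of $\Per(5L)$ and a number $R\geq\max\{R_0,10L\}$ such that $\Delta(x,y)<\epsilon$ whenever $x,y\in V$ satisfy (a), and (b) for $i=m$, on $[-R,R]$.

\medskip
\emph{Step 4: writing the names.} Apply Proposition \ref{boxes} to $C=X\setminus V$, with pieces so small that their $\dist_A$-diameter is at most $\theta$. For $1\leq i\leq d+1$ choose a map $\pi_i\colon S_i\to E$, constant on each piece, with $\dist_A(z,\pi_iz)\leq2\theta$. Since $C$ is compact, there are continuous functions $\lambda_i\colon S_i\to[0,1]$ with compact support such that
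\begin{equation}
\label{cover}
C\subset\bigcup_{i=1}^{d+1}\phi_{(-4L,4L)}\big(\lambda_i^{-1}(1)\big).
\end{equation}
For $z\in S_i$ and $|t|<L$ define
\[
f_i(\phi_tz)=\lambda_i(z)\sum_{\nu=0}^qw_\nu(\pi_iz)\,\beta(t/K_i-4\nu),
\]
and put $f_i=0$ elsewhere. The support of $f_i$ is a compact subset of the open box $\phi_{(-L,L)}(S_i)$, so $f_i$ is a $K_i$-signal. As $(4q+3)K<L$, the function $\partial f_i$ also vanishes outside this box, and inside it
\begin{equation}
\label{word}
\partial f_i(\phi_tz)=\lambda_i(z)\sum_{\nu=0}^qw_\nu(\pi_iz)\,b(t/K_i-4\nu).
\end{equation}
The terms of this sum have disjoint supports, and only the term $\nu=0$ can exceed $1/2$.

\medskip
\emph{Step 5: reading the names.} Let $x,y$ satisfy (a) and (b) on $[-R,R]$. By Step 3 we may assume that one of them is in $C$.

Suppose that $x\in C$. By (\ref{cover}) there are $i$ and $|t_1|<4L$ such that $z=\phi_{t_1}x\in S_i$ and $\lambda_i(z)=1$. Then $\partial f_i(\phi_{t_1+K_i}x)=1$, and (b) gives
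\[
\mu:=\partial f_i(\phi_{t_1+K_i}y)\geq3/4.
\]
By (\ref{word}), $\phi_{t_1+K_i}y=\phi_sz'$ with $z'\in S_i$, $0\leq s\leq3K_i$ and $\mu=\lambda_i(z')b(s/K_i)$. At the time $t_1+(4\nu+1)K_i$, the values of $\partial f_i$ on the two orbits are $w_\nu(\pi_iz)$ and $\mu w_\nu(\pi_iz')$. If the two letters were different, these values would differ by at least $3/8$, contradicting (b). Thus we have found $i,t_1,t_2$ such that
\begin{equation}
\label{read}
z=\phi_{t_1}x\in S_i,\quad z'=\phi_{t_2}y\in S_i,\quad |t_2-t_1|\leq2K,\quad w(\pi_iz)=w(\pi_iz').
\end{equation}
This argument used only the symmetric condition (b). So (\ref{read}) also holds if $y\in C$. In both cases $|t_1|\leq5L$.

The function $k'(t)=k(t+t_1)-t_2$ is a $\rho$-matching of $z$ to $z'$ on $[-5L,5L]$, with $|k'(t)-t|\leq3K$. Its values lie in $[-A,A]$, and $\rho+4\theta\leq3\rho$. So it is also a $3\rho$-matching of $\pi_iz$ to $\pi_iz'$, and $\pi_iz\in T_{5L}(\pi_iz',3\rho)$. These two points of $E$ have the same color, hence they coincide. Therefore $\dist_A(z,z')\leq4\theta$. At the time $-t_1$ this gives $\dist(x,\phi_{t_2-t_1}y)\leq4\theta$. By (\ref{near}) we conclude that $\Delta(x,y)<\epsilon$.

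\medskip
\emph{Step 6: the one-sided case.} Assume zero entropy and no periodic orbits. Choose $\rho$ such that $\dist(z,\phi_sz)>\rho$ for all $z$ and $1\leq|s|\leq5K$. Then (\ref{star}) only needs (a) at $t=0$, so (\ref{near}) holds with $R_0=0$.

In Step 2 take $A=9L$. As the entropy is zero, $|E|\leq2^q$ for large $L$, and we give different words to all the points of $E$. In Step 3 take $V=\emptyset$, $f_m=0$ and $R=10L$. Step 4 is unchanged.

Now apply (\ref{cover}) to $\phi_{5L}x$ if $I=[0,R]$, and to $\phi_{-5L}x$ if $I=[-R,0]$. We obtain $t_1$ with $|t_1|<9L$, $[t_1,t_1+L]\subset I$ and $\phi_{t_1}x\in\lambda_i^{-1}(1)$. The derivation of (\ref{read}) uses (b) only on $[t_1,t_1+L]$. Since $w$ is injective, $\pi_iz=\pi_iz'$, and we finish as in Step 5.
\end{proof}

\section{The time change}
\label{secProof}

We now superpose infinitely many signals. Each one produces much larger delays than the previous ones, and does so much more slowly. This allows us to read them separately.

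\begin{thm}
\label{construction}
Assume (H) and let $0<\eta\leq1/2$. There is a continuous function $\alpha$ with $|\alpha-1|\leq\eta$ such that $\phi^\alpha$ is kinematic expansive. If $\phi$ has zero entropy and no periodic orbits, then $\phi^\alpha$ can be made kinematic bi-expansive.
\end{thm}

\begin{proof}
\emph{The construction.} Put $M_n=100^n$, and divide the positive integers into the blocks $B_j=\{(j-1)m+1,\dots,jm\}$. We will choose integers $K_1<K_2<\cdots$, and we write $\eta_n=2M_n/K_n$.

The constants $K_n$, $n\in B_j$, determine a number $\rho_j$ by Proposition \ref{coding}. Let $\epsilon_j\leq\min\{\delta_0,1/j\}$ be given by Lemma \ref{slow} for
\[
r_j=\min\{\rho_j,1/K_{jm}\}.
\]
Let $R_j$ and the $K_n$-signals $f_n$, $n\in B_j$, be given by Proposition \ref{coding} for $\epsilon=\epsilon_{j+1}$. We require that
\begin{itemize}
\item[(i)] $\eta_n\leq2^{-n}\eta$ and $K_n\geq M_{n+2m+1}$,
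\item[(ii)] $4\eta_nK_{n-1}\leq2^{-n}$ for $n\geq2$,
\item[(iii)] $4\eta_nR_j\leq2^{-n}$ whenever $n>(j+1)m$.
\end{itemize}
The number $R_j$ depends only on the constants $K_n$ with $n\leq(j+1)m$. So these conditions can be met by taking each $K_n$ large in turn. Define
\[
\alpha=1+\sum_{n\geq1}M_n\dot f_n,\qquad\psi=\phi^\alpha.
\]
By (i) the series converges uniformly and $|\alpha-1|\leq\eta$.

\medskip
\emph{Induction on the scale.} Suppose that $\dist(\psi_tx,\psi_ty)\leq\epsilon_1$ for all $t\in\R$. We claim that, for every $j$,
\begin{equation}
\label{ind}
\Delta(\psi_tx,\psi_ty)\leq\epsilon_j\quad\hbox{for all }t\in\R.
\end{equation}
This is clear for $j=1$. Assume it for $j$. Our hypotheses are preserved when $(x,y)$ is replaced by $(\psi_tx,\psi_ty)$, so it suffices to show that $\Delta(x,y)<\epsilon_{j+1}$. For this we verify (a) and (b) of Proposition \ref{coding} for the block $B_j$.

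Define $h\colon\R\to\R$ by
\[
\int_0^t\alpha(\phi_sx)\,ds=\int_0^{h(t)}\alpha(\phi_sy)\,ds.
\]
Then $h(0)=0$, $h$ is $3$-Lipschitz, and each pair $(\phi_tx,\phi_{h(t)}y)$ is of the form $(\psi_sx,\psi_sy)$. By (\ref{ind}) we can choose $k(t)$ with $|k(t)-h(t)|\leq2$ and $\dist(\phi_tx,\phi_{k(t)}y)\leq\epsilon_j$. Since $\dist(\phi_{h(t)}y,\phi_{k(t)}y)\leq2\delta_0$, in fact $|k-h|<1$. By Lemma \ref{slow}, $k$ is an $r_j$-matching of $x$ to $y$. As $r_jK_{jm}\leq1$, we obtain
\begin{equation}
\label{three}
|h(t)-h(t')-(t-t')|\leq3\quad\hbox{if }|t-t'|\leq K_{jm}.
\end{equation}

Put $v_n(t)=f_n(\phi_tx)-f_n(\phi_{h(t)}y)$. Integrating the series for $\alpha$ gives
\begin{equation}
\label{delay}
h(t)-h(t')-(t-t')=\sum_{n\geq1}M_n\big(v_n(t)-v_n(t')\big).
\end{equation}
The absolute value of the $n$-th term is at most $2M_n$. It is also at most $4\eta_n|t-t'|$.

To verify (a), take $t'=0$ and $|t|\leq R_j$. Use the first bound for $n\leq(j+1)m$, and the second bound together with (iii) for the other terms. By (i) we get
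\begin{equation}
\label{jitter}
|h(t)-t|\leq2\sum_{i\leq(j+1)m}M_i+1\leq3M_{(j+1)m}\leq\frac{K_n}{100}\quad\hbox{for all }n\in B_j.
\end{equation}
Hence $|k(t)-t|\leq K_{jm}$ on $[-R_j,R_j]$. Also $|k(0)|<1$, so (a) holds.

To verify (b), let $n\in B_j$ and $t'=t-K_n$, with $[t',t]\subset[-R_j,R_j]$. In (\ref{delay}) use the first bound for the terms before the $n$-th, and the second bound together with (ii) for the terms after it. By (\ref{three}),
\[
M_n|v_n(t)-v_n(t')|\leq3+2\sum_{i<n}M_i+1\leq\frac{M_n}{10}.
\]
By (\ref{jitter}) and $|\dot f_n|\leq2/K_n$, we have $|f_n(\phi_{h(s)}y)-f_n(\phi_sy)|\leq1/50$ for $s=t$ and $s=t'$. Therefore
\[
|\partial f_n(\phi_tx)-\partial f_n(\phi_ty)|\leq\frac1{10}+\frac2{50}<\frac14.
\]
This is (b), and (\ref{ind}) is proved.

\medskip
\emph{Conclusion.} Letting $j\to\infty$ we obtain $\Delta(x,y)=0$, that is, $y=\phi_sx$ with $|s|\leq2$. By (\ref{gap}), $|s|$ is as small as we wish if $\dist(x,y)$ is small enough. The corresponding $\psi$-time is at most $3|s|/2$ in absolute value. So $\psi$ is kinematic expansive.

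In the case of zero entropy without periodic orbits, use the signals given by the last part of Proposition \ref{coding}. The induction then works with $\R$ replaced by $[0,\infty)$ and $[-R_j,R_j]$ by $[0,R_j]$. It works in the same way for negative times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
($1\to2$). A kinematic expansive time change of $\phi$ is entropy expansive and has no periodic bands. Apply Propositions \ref{invariance} and \ref{necessary}.

($2\to3$). By Lemma \ref{generic} and Proposition \ref{invariance}, the flow $\phi^{\alpha_0}$ satisfies (H) for a dense set of functions $\alpha_0$. By Theorem \ref{construction}, $\phi^{\alpha_0\alpha}$ is kinematic expansive for some $\alpha$ arbitrarily close to $1$.

($3\to1$). This is immediate.
\end{proof}

\section{Applications}
\label{secApp}

\subsection{Smooth flows}

\begin{thm}
\label{smooth}
Let $V$ be a non-singular $C^\infty$ vector field on a closed manifold, and suppose that its periodic orbits are tame. Then $V/\alpha$ generates a kinematic expansive flow for some continuous function $\alpha$ arbitrarily close to $1$. In particular this holds for a residual set of non-singular $C^\infty$ vector fields. Likewise, a generic $C^\infty$ diffeomorphism of a closed manifold has a kinematic expansive suspension.
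\end{thm}

\begin{proof}
Every $C^\infty$ map of a closed manifold is asymptotically entropy expansive \cite{Buz}, so Theorem \ref{main} applies. By the Kupka--Smale theorem, generically all periodic orbits are hyperbolic.
\end{proof}

\begin{rmk}
The result is false in class $C^r$ for $2\leq r<\infty$. Downarowicz and Newhouse \cite{DN} found an open set of $C^r$ surface diffeomorphisms in which, generically, no symbolic extension has the same topological entropy as the diffeomorphism. By \cite{BFF} these maps are not asymptotically entropy expansive, and neither are their suspensions with constant time. By Proposition \ref{invariance}, none of their suspensions is kinematic expansive.
\end{rmk}

\subsection{Separating flows}

A flow is \emph{separating} if $\Gamma_r(x)\subset\phi_\R(x)$ for some $r>0$ and all $x$. This is the weakest notion in the hierarchy of \cite{A}.

\begin{thm}
Let $\phi$ be a non-singular flow with tame periodic orbits on a finite-dimensional compact metric space. The following are equivalent:
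\begin{enumerate}
\item $\phi$ has a kinematic expansive time change,
\item $\phi$ has a separating time change,
\item $\phi$ has an entropy expansive time change,
\item $\phi$ is asymptotically entropy expansive.
\end{enumerate}
\end{thm}

\begin{proof}
The implication ($1\to2$) is clear, ($3\to4$) is Proposition \ref{invariance}, and ($4\to1$) follows from Theorem \ref{main}.

($2\to3$). Let $\psi$ be separating with constant $r$. Consider $\psi_1\times\psi_1$ on the compact set $\{(x,y):y\in\Gamma^\psi_r(x)\}$, as an extension of $\psi_1$ by the first coordinate. By the conditional variational principle \cite{DS}, the supremum $h^*(r)$ of the entropies of the fibers is the supremum of the conditional entropies of the ergodic measures over this factor. For each pair write $y=\psi_sx$ with $|s|$ minimal, taking $s\geq0$ in case of a tie. The function $s$ is Borel and invariant. So every ergodic measure is carried by the graph of a map $\psi_s$, and its conditional entropy is zero.
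\end{proof}

\subsection{Positive expansive flows}

\begin{thm}
\label{positive}
Let $\phi$ be a flow without singularities or periodic orbits on a finite-dimensional compact metric space. The following are equivalent:
\begin{enumerate}
\item $\phi$ has a kinematic bi-expansive time change,
\item $\phi$ has a positive kinematic expansive time change,
\item $\phi$ has zero topological entropy.
\end{enumerate}
\end{thm}

\begin{proof}
The implication ($1\to2$) is clear, and ($3\to1$) is part of Theorem \ref{construction}.

($2\to3$). Let $\psi$ be a positive kinematic expansive time change. If $\dist(\psi_nx,\psi_ny)\to0$ as $n\to+\infty$, then $y=\psi_sx$ with $|s|$ arbitrarily small, so $x=y$. A homeomorphism with positive entropy has a pair of different positively asymptotic points \cite{BHR}. Hence $\psi$ has zero entropy. For non-singular flows this property is invariant under time changes \cite{Oh}.
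\end{proof}

\begin{cor}
\label{manifolds}
A closed connected smooth manifold $M$ of dimension $n\geq3$ carries a kinematic bi-expansive flow if and only if $\chi(M)=0$. In particular every closed three-manifold carries one.
\end{cor}

\begin{proof}
A kinematic bi-expansive flow on $M$ has no singularities \cite[Proposition 6.15]{A}. Its time-$t$ map has no fixed points for small $t>0$, so $\chi(M)=0$ by Lefschetz's theorem.

For the converse, by Theorem \ref{positive} we need a flow with zero entropy and no compact orbits. If $n=3$, there is a $C^\infty$ flow on $M$ without compact orbits \cite{KK}. Its entropy is zero, since a non-singular $C^\infty$ flow with positive entropy on a closed three-manifold has periodic orbits \cite{LS}. If $n\geq4$, Wilson's construction \cite{Wi} gives a non-singular flow in which every $\omega$-limit set is one of finitely many $(n-2)$-tori carrying minimal linear flows. It has no periodic orbits, and its entropy is zero by the variational principle.
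\end{proof}

\subsection{Suspensions}

Circle homeomorphisms have zero entropy. So Theorem \ref{positive} extends Matsumoto's answer to \cite[Question 4.12]{A} to all irrational rotation numbers.

\begin{cor}
Every circle homeomorphism without periodic points has a kinematic bi-expansive suspension.
\end{cor}

\begin{rmk}
The corollary includes Denjoy homeomorphisms with infinitely many orbits of wandering intervals. Hence the requirement of a finitely generated wandering set in \cite[Theorems 4.9 and 6.9]{A} has to be dropped when the rotation number is irrational. The argument given there for its necessity compares a point with an iterate in the same component of the wandering set, and this needs periodic points.
\end{rmk}

The finite dimension cannot be omitted in Theorems \ref{main} and \ref{positive}.

\begin{ejp}
Dranishnikov and Levin \cite[Theorem B]{DL} constructed an isometry $g$ of an infinite product of spheres, without periodic points, such that every continuous real function is constant on some orbit. The suspensions of $g$ have zero entropy and no compact orbits. Given a return time function, take a point $x$ on whose orbit it is constant. There are points $g^n(x)\neq x$ arbitrarily close to $x$, and the suspension flow keeps them uniformly close to $x$ along the whole trajectory. So no suspension of $g$ is kinematic expansive.
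\end{ejp}

We have not treated flows with periodic bands or singularities. With bands there are global obstructions: the torus fibered by circles is locally a periodic band, but it has no kinematic expansive time change \cite[Theorem 4.3]{A}. With singularities, even zero entropy is not invariant under time changes \cite{Oh}.

\begin{question}
What replaces condition (2) of Theorem \ref{main} in these two cases? Can the flows of Corollary \ref{manifolds} be chosen smooth, for instance on $S^3$?
\end{question}

\end{document}
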